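\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\AT}{AT}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf List colouring of arc graphs on series-parallel hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regard a multigraph $F$ as a topological space. An $F$-arc graph is the intersection graph of a family of arcs in $F$, none of which passes through a branch point; circular-arc graphs are the case where $F$ is a circle. We show that if $F$ is series-parallel, then the chromatic number of every $F$-arc graph equals its list chromatic number and its Alon--Tarsi number. The same holds for the wider class of fuzzy $F$-arc graphs. This extends Tao's theorem on circular-arc graphs. It also proves the List Edge Colouring Conjecture for series-parallel multigraphs, and the Gravier--Maffray conjecture for fuzzy circular interval graphs. The statement about the Alon--Tarsi number fails for some planar $F$. Our main tool is a contraction lemma for graph polynomials.

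\vskip 4mm
\noindent {\bf Mathematics subject classification.} 05C15, 05C31, 05C62.
\end{abstract}

\section{Introduction}

A \emph{host} is a finite multigraph $F$, loops allowed, viewed as a topological space in which each edge is a copy of $[0,1]$. Its \emph{branch points} are its vertices of degree at least three. An \emph{arc} of $F$ is either a single point or a subset homeomorphic to $[0,1]$ that contains no branch point except possibly at its two ends. An \emph{$F$-arc graph} is the intersection graph of a finite family of arcs of $F$, repetitions allowed. Two familiar classes arise in this way. When $F$ is a circle we obtain the circular-arc graphs (an arc covering the whole circle can be shortened without changing the graph). When $F$ is loopless and the arcs are its edges, we obtain the line graph of $F$. A host is \emph{series-parallel} if it has no $K_4$ minor, or equivalently no subdivision of $K_4$.

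List colouring has been studied in both classes. Prowse and Woodall~\cite{PW} proved that powers of cycles have equal chromatic and list chromatic numbers, and Tao~\cite{Tao} recently proved this for all circular-arc graphs. For line graphs, the same equality is the List Edge Colouring Conjecture. Galvin~\cite{Galvin} proved it for bipartite multigraphs, Ellingham and Goddyn~\cite{EG} for $k$-regular $k$-edge-colourable planar multigraphs, Woodall~\cite{Woodall} for cycles with parallel edges, and Juvan, Mohar and Thomas~\cite{JMT} for simple series-parallel graphs. Fernandes and Thomas~\cite{FT} record the case of series-parallel multigraphs as open, and we know of no later solution. Gravier and Maffray~\cite{GM} conjectured the equality for all claw-free graphs. Mishra, Narayanan and Shankar~\cite{MNS}, building on~\cite{NVS}, have proved it for the perfect ones. One basic class of claw-free graphs that need not be perfect consists of the fuzzy circular interval graphs of Chudnovsky and Seymour~\cite{CS}. These are not circular-arc graphs in general.

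In this paper we extend Tao's theorem from the circle to all series-parallel hosts, and we allow fuzziness as well. We work with the polynomial method of Alon and Tarsi~\cite{AT}. Tao extends the arcs of each colour class until they touch, and then evaluates one coefficient by interpolation; his argument also determines the Alon--Tarsi number of a circular-arc graph. We keep the first idea, but replace the interpolation by two local operations on multigraphs. One contracts two vertices of the same colour, and the other doubles the edges between twins. Together they allow us to fold one edge of the host onto a parallel edge. The contraction is a local counterpart of Sikora's collapse of a uniquely colourable graph to a multigraph on its colour classes~\cite{Sikora}; see also Hefetz~\cite{Hefetz}. Our treatment of fuzziness is closest to that of~\cite{MNS}, where Vandermonde factors are moved across incomplete pairs in graphs of interval type.

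Graphs are finite and simple. Multigraphs other than hosts have no loops, and their degrees count parallel edges separately. The \emph{list chromatic number} $\chi_L(G)$ is the least $k$ such that $G$ can be properly coloured from any lists of size $k$. The \emph{graph polynomial} $P_G$ of a multigraph $G$, defined up to sign, is the product of $x_u-x_v$ over all edges $uv$, with one factor for each parallel edge. We call $G$ \emph{$k$-AT} if some monomial with nonzero coefficient in $P_G$ has all exponents less than $k$. The \emph{Alon--Tarsi number} $\AT(G)$ is the least such $k$. By~\cite{AT},
\begin{equation}\label{eq:chain}
\chi(G)\le\chi_L(G)\le\AT(G),
\end{equation}
and by~\cite{Schauz} the online list chromatic number also lies between $\chi_L(G)$ and $\AT(G)$.

Let $\X=(X_v)_{v\in V}$ be a family of arcs of $F$. A \emph{fuzzy pair} is a pair $(A,B)$ of disjoint nonempty subsets of $V$ such that all vertices of $A$ have the same arc $X_A$, all vertices of $B$ have the same arc $X_B$, the union $X_A\cup X_B$ is an arc, and $X_A\cap X_B$ is a single point. We call this point the \emph{contact point}. Choose any number of vertex-disjoint fuzzy pairs with distinct contact points. For each chosen pair $(A,B)$, delete an arbitrary set of edges between $A$ and $B$ from the intersection graph of $\X$. The result is a \emph{fuzzy $F$-arc graph}. In particular, every $F$-arc graph is one. These definitions are modelled on the description of quasi-line graphs in~\cite{CS}, but our arcs may be nested, so our graphs may contain claws. We prove the following.

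\begin{theorem}\label{main}
If $F$ is a series-parallel host, then every fuzzy $F$-arc graph $G$ satisfies
\[
\chi(G)=\chi_L(G)=\AT(G).
\]
\end{theorem}

Tao's theorem is the case where $F$ is a circle and no fuzzy pair is chosen. Two other cases are the following.

\begin{corollary}\label{cor:edge}
The list chromatic index of every loopless series-parallel multigraph equals its chromatic index.
\end{corollary}

\begin{corollary}\label{cor:fuzzy}
Every fuzzy circular interval graph $G$ satisfies $\chi(G)=\chi_L(G)=\AT(G)$.
\end{corollary}

Theorem~\ref{main} does not extend to planar hosts. Indeed, the next result shows that $K_4$ cannot be replaced by any other $3$-connected excluded minor.

\begin{theorem}\label{sharp}
There is a host $F$, each of whose blocks is an edge or a subdivision of $K_4$, whose line graph $G$ has $\chi(G)=3$ and $\AT(G)\ge4$.
\end{theorem}

Theorem~\ref{sharp} concerns only the Alon--Tarsi number. We do not know whether $\chi=\chi_L$ holds for all hosts; that statement would contain the full List Edge Colouring Conjecture.

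\section{Reduction}

In this section we remove the fuzzy pairs, at the price of working with multigraphs. For arcs $X,Y$ of a host, let $\kappa(X,Y)$ be the number of components of $X\cap Y$. After the vertices of degree two are suppressed, each arc lies in a single edge or in a circle component, so $\kappa(X,Y)\le2$. For a family $\X=(X_v)_{v\in V}$, let $I(\X)$ be the multigraph on $V$ in which distinct vertices $u,v$ are joined by $\kappa(X_u,X_v)$ edges. We shall deduce Theorem~\ref{main} from the following statement.

\begin{theorem}\label{reduction}
Let $\X$ be a family of arcs of a series-parallel host. If $I(\X)$ is $k$-colourable, then it is $k$-AT.
\end{theorem}

Fix $k\ge1$, and let $J$ be the ideal of real polynomials generated by the $k$th powers of all the variables. A polynomial lies in $J$ if and only if each of its monomials does. Thus $G$ is $k$-AT if and only if $P_G\notin J$. For a set $U$ of vertices, let $\Delta(U)$ be the Vandermonde product of the variables $x_u$, $u\in U$, in some fixed order.

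\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[\rm(i)] Every sub-multigraph of a $k$-AT multigraph is $k$-AT.
\item[\rm(ii)] If $v$ has degree less than $k$ in $G$ and $G-v$ is $k$-AT, then $G$ is $k$-AT. In particular, $K_n$ is $k$-AT for $n\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the polynomial of a sub-multigraph of $G$ divides $P_G$. For (ii), if $v$ has degree $d$, then the coefficient of $x_v^d$ in $P_G$ is $\pm P_{G-v}$.
\end{proof}

A set $Z$ of vertices is a set of \emph{twins} if any two of its vertices are joined by exactly one edge, and each vertex outside $Z$ is joined to all vertices of $Z$ by the same number of edges, possibly zero. To \emph{double} $Z$ is to add a second edge between every two vertices of $Z$.

\begin{lemma}\label{lem:twins}
If $G$ is $k$-AT, then so is the multigraph obtained by doubling a set $Z$ of twins.
\end{lemma}

\begin{proof}
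Let $\Lambda(Q)$ denote the coefficient of $\prod_{v\in V(G)}x_v^{k-1}$ in a polynomial $Q$. Since $G$ is $k$-AT, there is a monomial $g$ with $\Lambda(P_Gg)\ne0$. The polynomial $P_G$ is the product of $\Delta(Z)$ and a polynomial symmetric in the variables of $Z$. So each permutation $\sigma$ of these variables satisfies $\sigma(P_G)=\sgn(\sigma)P_G$, and
\[
\Lambda\bigl(P_G\cdot\sgn(\sigma)\sigma(g)\bigr)=\Lambda\bigl(\sigma(P_Gg)\bigr)=\Lambda(P_Gg).
\]
Put $\hat g=\sum_\sigma\sgn(\sigma)\sigma(g)$. Then $\Lambda(P_G\hat g)=|Z|!\,\Lambda(P_Gg)\ne0$, so $P_G\hat g\notin J$. Since $\hat g$ is alternating in the variables of $Z$, it is divisible by $\Delta(Z)$. Hence $P_G\Delta(Z)\notin J$, and this is the polynomial of the new multigraph.
\end{proof}

Let $a,b$ be distinct nonadjacent vertices of a multigraph, and let $C$ be a clique, possibly empty, each of whose vertices is adjacent to both $a$ and $b$. To \emph{contract $a$ and $b$ over $C$} is to delete one edge $bw$ for each $w\in C$, and then identify $a$ with $b$, keeping all remaining edges.

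\begin{lemma}\label{lem:contract}
Let $G'$ be obtained from $G$ by contracting $a$ and $b$ over $C$. If $G'$ is $k$-AT, then so is $G$.
\end{lemma}

\begin{proof}
Use $x_a$ for the identified vertex. Put $s=|C|$, $E=\Delta(C\cup\{a\})$ and $D=\prod_{w\in C}(x_b-x_w)$. Then
\[
P_G=\pm DER,\qquad P_{G'}=\pm ER',
\]
where $R$ is the product over the remaining edges of $G$, and $R'$ is obtained from $R$ by setting $x_b=x_a$. Every monomial of $E$ has an exponent equal to $s$, and $P_{G'}\notin J$. Therefore $s<k$.

Let $N$ be the determinant of order $s+2$ whose rows are
\[
(1,\ x_v,\ x_v^2,\ \ldots,\ x_v^s,\ x_v^k),\qquad v\in C\cup\{a,b\}.
\]
Expansion along the last column shows that $N\in J$. Expansion along the row of $b$ shows that $N$ has degree $k$ in $x_b$, with leading coefficient $\pm E$. Moreover $N$ is alternating, so it is divisible by $\Delta(C\cup\{a,b\})=\pm(x_b-x_a)DE$. Thus $T=N/(x_b-x_a)$ is a polynomial multiple of $DE$, and it has degree $k-1$ in $x_b$ with leading coefficient $\pm E$.

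Suppose that $P_G\in J$. Then $TR\in J$. Since $x_b-x_a$ divides $R-R'$, the polynomial $T(R-R')$ is a multiple of $N$, and so $TR'\in J$. Hence the coefficient of $x_b^{k-1}$ in $TR'$, a polynomial in the other variables, also lies in $J$. As $R'$ does not involve $x_b$, this coefficient is $\pm ER'=\pm P_{G'}$, a contradiction.
\end{proof}

Two facts connect these operations with arcs. First, if $X\subseteq X^+$ and $W$ are arcs, then each component of $W\cap X^+$ is a subinterval of $X^+$, so it contains at most one component of $W\cap X$. Thus
\begin{equation}\label{eq:monotone}
\kappa(W,X)\le\kappa(W,X^+).
\end{equation}
Second, suppose that $X$, $Y$ and $X\cup Y$ are arcs and $X\cap Y=\{m\}$. A component of $W\cap(X\cup Y)$ that avoids $m$ lies in one of $X,Y$ and misses the other. A component that contains $m$ meets each of them in an interval. Thus
\begin{equation}\label{eq:union}
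\kappa(W,X\cup Y)=
\begin{cases}
\kappa(W,X)+\kappa(W,Y)-1,&m\in W,\\
\kappa(W,X)+\kappa(W,Y),&m\notin W.
\end{cases}
\end{equation}

A \emph{fuzzy $F$-arc multigraph} is defined like a fuzzy $F$-arc graph, except that the edges are deleted from $I(\X)$ instead of the intersection graph.

\begin{lemma}\label{lem:fuzzy}
Let $F$ be any host, and let $H$ be a $k$-colourable fuzzy $F$-arc multigraph. Then there is a family $\X^*$ of arcs of $F$ such that $I(\X^*)$ is $k$-colourable, and $H$ is $k$-AT whenever $I(\X^*)$ is.
\end{lemma}

\begin{proof}
By induction it suffices to remove one chosen fuzzy pair $(A,B)$. Let $m$ be its contact point, and let $f$ be a proper $k$-colouring of $H$. The sets $A$ and $B$ are cliques. Hence the pairs in $A\times B$ with equal colours are disjoint; list them as $(a_1,b_1),\ldots,(a_t,b_t)$. Restore every deleted edge between $A$ and $B$ other than $a_1b_1,\ldots,a_tb_t$, and call the result $H_0$. Then $H\subseteq H_0$, and $f$ is proper on $H_0$.

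Let $C$ be the set of vertices, other than the $a_i$ and $b_i$, whose arcs contain $m$. No other chosen pair has contact point $m$. So among the vertices whose arcs contain $m$, the only nonadjacent pairs in $H_0$ are the pairs $a_ib_i$. In particular $C$ is a clique, and each of its vertices is adjacent to every $a_i$ and $b_i$.

For $i=1,\ldots,t$, obtain $H_i$ from $H_{i-1}$ by contracting $a_i$ and $b_i$ into a vertex $z_i$ over
\[
C_i=C\cup\{z_1,\ldots,z_{i-1}\}\cup\{a_{i+1},\ldots,a_t\}.
\]
We check by induction on $i$ that this is allowed, and that in $H_i$ the vertex $z_i$ is adjacent to every vertex of $C$ and is joined
\begin{itemize}
\item to each $a_j$ with $j>i$ by one edge,
\item to each $b_j$ with $j>i$ by two edges, and
\item to each $z_j$ with $j<i$ by two edges.
\end{itemize}
Indeed, these statements for the smaller indices show that $C_i$ is a clique of $H_{i-1}$ whose vertices are all adjacent to both $a_i$ and $b_i$. The three multiplicities are then $1+1-1$, $1+1$ and $1+2-1$ respectively, and $z_i$ inherits the edges from $a_i$ to $C$.

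Now assign the arc $X_A\cup X_B$ to every $z_i$, and keep the arcs of all remaining vertices. Let $H'$ be the fuzzy $F$-arc multigraph of this family, with the other chosen pairs and their deleted edges as before. By~\eqref{eq:union}, each $z_i$ is joined to each vertex outside $Z=\{z_1,\ldots,z_t\}$ by the same number of edges in $H_t$ as in $H'$. Thus $H_t$ is obtained from $H'$ by doubling $Z$, which is a set of twins in $H'$. We identified only vertices of equal colour, so $f$ induces a proper $k$-colouring of $H_t$, and hence of $H'$.

Finally, suppose that $H'$ is $k$-AT. Then so are $H_t$ by Lemma~\ref{lem:twins}, $H_0$ by Lemma~\ref{lem:contract}, and $H$ by Lemma~\ref{lem:basic}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{reduction}]
Let $k=\chi(G)$. The graph $G$ is the underlying simple graph of a fuzzy $F$-arc multigraph $H$, which is therefore $k$-colourable. By Lemma~\ref{lem:fuzzy} and Theorem~\ref{reduction}, $H$ is $k$-AT. So $\AT(G)\le k$ by Lemma~\ref{lem:basic}(i), and \eqref{eq:chain} completes the proof.
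\end{proof}

\section{Proof of Theorem~\ref{reduction}}

Suppose that the theorem fails for a host $F$ and a family $\X=(X_v)_{v\in V}$. Choose them with $|V(F)|+|E(F)|$ minimum and, subject to this, with $|V|$ minimum. Fix a proper $k$-colouring $f$ of $I(\X)$. By Lemma~\ref{lem:basic}(ii), every vertex of $I(\X)$ has degree at least $k$.

The host $F$ is connected, since different components contribute polynomials in disjoint sets of variables. It is not a single point, since $I(\X)$ would then be a complete graph on at most $k$ vertices. Suppressing a vertex of degree two that is not incident with a loop changes neither the space $F$ nor its arcs. Hence either $F$ is a circle, or every vertex of $F$ is a leaf or a branch point.

\begin{claim}\label{cl:merge}
No arc of $F$ contains two members of $\X$ of the same colour.
\end{claim}

\begin{proof}
Suppose that an arc $Y$ contains $X_a$ and $X_b$, where $a\ne b$ and $f(a)=f(b)$. These two arcs are disjoint; let $\Gamma$ be the open subinterval of $Y$ between them. It contains no branch point, so it is open in $F$, and its boundary lies in $X_a\cup X_b$. Hence any other arc of colour $f(a)$ that meets $\Gamma$ lies inside $\Gamma$. If there are such arcs, replace $X_b$ by the one nearest to $X_a$. We may thus assume that no arc of colour $f(a)$ meets $\Gamma$.

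Obtain $\X^+$ from $\X$ by enlarging $X_a$ to $X_a^+=X_a\cup\overline\Gamma$. Then $X_a^+\cap X_b$ is a single point $m$, and $X_a^+\cup X_b$ is an arc. Let $H$ be $I(\X^+)$ with the edge $ab$ deleted. By~\eqref{eq:monotone}, $I(\X)\subseteq H$.

In $H$, contract $a$ and $b$ over the clique $\{w\in V\setminus\{a,b\}:m\in X_w\}$. By~\eqref{eq:union} the result is $I(\X')$, where $\X'$ is obtained from $\X$ by replacing $X_a$ and $X_b$ with the single arc $X_a\cup\Gamma\cup X_b$. This arc meets no other arc of colour $f(a)$, so $I(\X')$ is $k$-colourable. By minimality it is $k$-AT. Lemmas~\ref{lem:contract} and~\ref{lem:basic}(i) now show that $I(\X)$ is $k$-AT, a contradiction.
\end{proof}

Suppose that $F$ is a circle. Any two disjoint arcs of a circle lie in a common arc, so by Claim~\ref{cl:merge} all members of $\X$ have different colours. Thus $|V|\le k$, and $I(\X)$ is a sub-multigraph of $K_k$ with all edges doubled. By Lemmas~\ref{lem:basic} and~\ref{lem:twins} it is $k$-AT, a contradiction.

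Hence every vertex of $F$ is a leaf or a branch point. It follows that every arc is the image of a closed subinterval of $[0,1]$ under the parametrisation of some edge. Below, edges of $F$ include their ends.

\begin{claim}\label{cl:branch}
Every member of $\X$ contains a branch point.
\end{claim}

\begin{proof}
Two disjoint arcs in the same edge $e$ lie in a common arc. This is clear if $e$ is not a loop. If $e$ is a loop, it holds because at most one of the two arcs contains the vertex of $e$. By Claim~\ref{cl:merge}, the members of $\X$ lying in $e$ therefore have distinct colours, and there are at most $k$ of them.

If $X_v$ lies in $e$ and contains no branch point, then every arc that meets $X_v$ lies in $e$ and meets $X_v$ in a connected set. So $v$ has degree less than $k$ in $I(\X)$, a contradiction.
\end{proof}

Since $\X$ is nonempty and $F$ is connected, every edge of $F$ contains a branch point.

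\begin{claim}\label{cl:ends}
Every edge of $F$ joins two distinct branch points.
\end{claim}

\begin{proof}
Otherwise some edge $e$ contains exactly one branch point $p$, so $e$ is a loop or leads to a leaf. Let $F'$ be obtained by deleting $e$, together with that leaf if there is one. Let $Z$ be the set of $v\in V$ with $X_v\subseteq e$. By Claim~\ref{cl:branch}, all these arcs contain $p$. Replace each of them by $\{p\}$. This gives a family $\X'$ of arcs of $F'$ with the same intersection graph as $\X$, so $I(\X')$ is $k$-AT by minimality.

The set $Z$ is a set of twins in $I(\X')$. An arc not lying in $e$ meets $e$ in at most the point $p$, so only multiplicities within $Z$ have changed, and these were at most two. Thus $I(\X)$ is a sub-multigraph of $I(\X')$ with $Z$ doubled. It is $k$-AT by Lemmas~\ref{lem:twins} and~\ref{lem:basic}(i), a contradiction.
\end{proof}

By Claim~\ref{cl:ends}, $F$ is loopless and has minimum degree at least three. Every nonempty simple series-parallel graph has a vertex of degree at most two~\cite{Duffin}. So $F$ has two parallel edges $e_1,e_2$, with ends $p$ and $q$, say. We now fold $e_2$ onto $e_1$.

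Let $U$ be the set of $v\in V$ for which $X_v$ lies in $e_1$ or in $e_2$. By Claim~\ref{cl:branch}, $U$ is the disjoint union of
\begin{align*}
A&=\{v\in U:p\in X_v,\ q\notin X_v\},\\
B&=\{v\in U:p\notin X_v,\ q\in X_v\},\\
Z&=\{v\in U:p\in X_v,\ q\in X_v\}.
\end{align*}
Choose an interior point $m$ of $e_1$. It divides $e_1$ into two arcs $Y_p\ni p$ and $Y_q\ni q$ with $Y_p\cap Y_q=\{m\}$. Define a family $\X'$ of arcs of $F-e_2$ by
\[
X'_v=\begin{cases}
Y_p,&v\in A,\\
Y_q,&v\in B,\\
e_1,&v\in Z,\\
X_v,&v\notin U.
\end{cases}
\]
Let $H$ be obtained from $I(\X')$ by deleting every edge $ab$ with $a\in A$, $b\in B$ and $f(a)=f(b)$. If $A$ and $B$ are nonempty they form a fuzzy pair, and otherwise nothing is deleted. So $H$ is a fuzzy $(F-e_2)$-arc multigraph.

We compare $H$ with $I(\X)$. An arc $X_w$ with $w\notin U$ meets $e_1\cup e_2$ only within $\{p,q\}$, and $X'_v\cap\{p,q\}=X_v\cap\{p,q\}$ for all $v$. Hence a pair of vertices not contained in $U$ has the same multiplicity in $H$ as in $I(\X)$. The sets $A\cup Z$ and $B\cup Z$ are cliques of $I(\X)$, so $f$ is injective on each of them. It follows that $f$ is proper on $H$. By Lemma~\ref{lem:fuzzy} and the minimality of $F$, the multigraph $H$ is $k$-AT.

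The set $Z$ is a set of twins in $H$. Let $H^+$ be obtained by doubling it; by Lemma~\ref{lem:twins}, $H^+$ is $k$-AT. It remains to show that $I(\X)\subseteq H^+$. Let $u,v\in U$ be adjacent in $I(\X)$. Then $f(u)\ne f(v)$, so they are adjacent in $H$. If $X_u$ and $X_v$ lie in the same edge, their intersection is connected. Otherwise their intersection lies in $\{p,q\}$, and it has two components only if $u,v\in Z$. In that case $u$ and $v$ are joined by two edges in $H^+$.

Thus $I(\X)\subseteq H^+$, and $I(\X)$ is $k$-AT by Lemma~\ref{lem:basic}(i). This contradiction proves Theorem~\ref{reduction}.\qed

\section{Consequences and sharpness}

\begin{proof}[Proof of Corollary~\ref{cor:edge}]
The edges of a loopless multigraph $F$ are arcs of $F$, and their intersection graph is the line graph of $F$. Apply Theorem~\ref{main}.
\end{proof}

We recall the definition from~\cite{CS}. A graph $G$ is a \emph{fuzzy circular interval graph} if there are a map $\phi$ from $V(G)$ to a circle and finitely many closed intervals of that circle, none containing another and no two sharing an end, with the following two properties. Adjacent vertices are mapped into a common interval. If two distinct nonadjacent vertices are mapped into a common interval, then their images are the two ends of that interval.

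\begin{proof}[Proof of Corollary~\ref{cor:fuzzy}]
Vertices mapped outside all the intervals are isolated, and we may discard them. For every other vertex $v$, let $X_v$ be the longest arc that starts at $\phi(v)$, runs clockwise, and lies in one of the intervals; it may be a single point. Two arcs of a circle meet if and only if one contains the start of the other. So $X_u$ meets $X_v$ if and only if $\phi(u)$ and $\phi(v)$ lie in a common interval. Hence $G$ is obtained from the intersection graph of the arcs $X_v$ by deleting, for certain of the intervals $[p,q]$, some edges between $A=\phi^{-1}(p)$ and $B=\phi^{-1}(q)$. Here $[p,q]$ runs clockwise from $p$ to $q$.

Suppose that an edge is deleted for $[p,q]$. Then no other interval contains both $p$ and $q$, since it would have to share its ends with $[p,q]$. Thus the vertices of $A$ have the arc $[p,q]$, and the vertices of $B$ have a common arc that starts at $q$ and does not reach $p$. So $(A,B)$ is a fuzzy pair with contact point $q$. As no two intervals share an end, these pairs are vertex-disjoint and have distinct contact points. Theorem~\ref{main} now applies, with the circle as host.
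\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For $i=1,2,3$, let $F_i$ be the complete bipartite graph with parts $\{s_i,u_i,u_i'\}$ and $\{t_i,w_i,w_i'\}$, with the edge $s_it_i$ deleted. Suppressing $s_i$ and $t_i$ turns $F_i$ into $K_4$. Let $F$ be the disjoint union of $F_1,F_2,F_3$ together with the bridges $t_1s_2$ and $t_2s_3$, and let $G$ be its line graph. Since $F$ is bipartite with maximum degree three, K\H{o}nig's edge-colouring theorem gives $\chi(G)=3$.

The host $F$ has $26$ edges, sixteen vertices of degree three and two vertices of degree two. Writing $\delta(y)$ for the set of edges at a vertex $y$, we have
\[
P_G=\pm\prod_{y\in V(F)}\Delta(\delta(y)).
\]
This is a homogeneous polynomial of degree $16\cdot3+2=50$ in $26$ variables. Let $M$ be a monomial of degree $50$ with all exponents at most two. At most two of its exponents differ from two, so for some $i$ every edge of $F_i$ has exponent two.

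Let $\tau$ be the automorphism of $F$ that exchanges $u_i$ and $u_i'$ and fixes all other vertices. It moves only edges of $F_i$, so it fixes $M$. It preserves the product $\Delta(\delta(u_i))\Delta(\delta(u_i'))$. It changes the sign of each of the three factors belonging to $t_i,w_i,w_i'$, and it fixes all other factors. Hence $\tau(P_G)=-P_G$, and the coefficient of $M$ in $P_G$ is zero. So $G$ is not $3$-AT.
\end{proof}

The graph in Theorem~\ref{sharp} has $\chi_L(G)=3$ by Galvin's theorem~\cite{Galvin}, so it is not a counterexample for list colouring. By contrast, the requirement that arcs do not pass through branch points is needed even for list colouring. A ladder with four rungs is series-parallel, and its two rails and four rungs have intersection graph $K_{2,4}$. This bipartite graph cannot be coloured from the lists $\{1,2\},\{3,4\}$ on the rails and $\{1,3\},\{1,4\},\{2,3\},\{2,4\}$ on the rungs.

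\end{document}
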